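\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[top=30mm,right=30mm,bottom=30mm,left=30mm]{geometry}

\renewcommand{\a}{\alpha}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\vs}{\vspace{3mm}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}{Remark}

\begin{document}

\title[Pyber's conjecture for non-affine groups]
{A short proof of Pyber's base size conjecture for non-affine groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A base for a permutation group $G$ of degree $n$ is a set of points that no
nontrivial element fixes pointwise, and $b(G)$ is the least size of such a set.
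Pyber conjectured that $b(G)=O(\log|G|/\log n)$ whenever $G$ is primitive. For
non-affine groups this is a theorem of Burness and Seress, who built on the
known almost simple and diagonal cases. We give a short proof of their theorem
in which the almost simple case is the only result on bases that is assumed. A
commutator argument reduces the problem from $G$ to a minimal normal subgroup,
and it handles diagonal groups, product-type groups and twisted wreath products
together.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Suppose $G\leqs\Sym(\Omega)$, where $|\Omega|=n\geqs 2$. A set of points is
called a \emph{base} for $G$ if only the identity fixes all of them, and we write
$b(G)$ for the minimal size of a base. Distinct elements of $G$ act differently
on a base, so $b(G)\geqs\log|G|/\log n$. In 1993, Pyber \cite[p.207]{Pyber}
conjectured that for primitive groups this lower bound is correct up to a
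constant factor. The conjecture is now a theorem, whose proof was assembled one
O'Nan-Scott type at a time:
\begin{itemize}\addtolength{\itemsep}{0.3\baselineskip}
\item[(i)] Almost simple groups: Liebeck and Shalev \cite{LS}; Benbenishty
\cite{Ben}.
\item[(ii)] Diagonal groups: Gluck, Seress and Shalev \cite{GSS}; Fawcett
\cite{Faw1}.
\item[(iii)] Product-type groups and twisted wreath products: Burness and Seress
\cite{BS}.
\item[(iv)] Affine groups: completed by Duyan, Halasi and Mar\'oti \cite{DHM}.
\end{itemize}
Halasi, Liebeck and Mar\'oti \cite{HLM} subsequently obtained the explicit bound
$b(G)\leqs 2\log|G|/\log n+24$.

The purpose of this paper is to give a short proof of the main theorem of
\cite{BS}.

\begin{theorem}\label{t:main}
There is an absolute constant $c$ such that every non-affine primitive group $G$
of degree $n$ satisfies
$$b(G)\leqs c\,\frac{\log|G|}{\log n}.$$
\end{theorem}

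\begin{remk}
As in \cite{BS}, the earlier result (i) on almost simple groups is quoted and not
reproved. Beyond textbook material, we use three other facts: the $2$-generation
of finite simple groups, an upper bound on the order of a primitive group, and
Scott's lemma on subdirect products. All four are stated in Section
\ref{s:prel}. Nothing from (ii), (iii) or (iv) is assumed. We make no attempt to
optimize $c$.
\end{remk}

The simplest complete proof of Theorem \ref{t:main} that we know of combines
\cite[Section 2]{DHM} with \cite[Section 4]{HLM}. Like the original, it quotes
Fawcett's theorem on diagonal groups and goes through the O'Nan-Scott types
separately. We replace this analysis by a single statement, which does not
require primitivity.

\vs

\noindent\textbf{Theorem \ref{t:red}.} \emph{There is an absolute constant $c_2$
such that if a permutation group $G$ has a transitive nonabelian minimal normal
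subgroup $N$, then}
$$\frac{b(G)}{\log|G|}\leqs c_2\,\frac{b(N)}{\log|N|}.$$

\vs

The idea is that an element fixing both a base $B$ for $N$ and a translate $B^x$,
with $x\in N$, must commute with $x$ (Lemma \ref{l:comm}). So it is enough to
find a few elements of $N$ with the same centralizer as $N$, and this problem
does not depend on the action on $\Omega$. Bounding $b(N)$ then takes a few
lines.

As in the earlier proofs, we need to bound the distinguishing number of the group
induced on the simple factors of $N$. The bound (Theorem \ref{t:dist}) is due to
Burness and Seress \cite[Theorem 3.1]{BS}. Duyan, Halasi and Mar\'oti noted that
its proof omits a case, and they proved a sharper version
\cite[Theorem 1.2]{DHM}. We give a full proof in Section \ref{s:dist}. The
inductive scheme there is that of \cite{DHM}, but both cases of the inductive
step are simplified. One follows from an order estimate and a random choice of
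three subsets. This replaces the inductions in \cite[Lemma 2.7, Theorem 2.8]{DHM}
and the results of Seress \cite{Ser} and Dolfi \cite{Dolfi} on which they rest.
The other is a second application of Lemma \ref{l:comm}.

\vs

\noindent\textbf{Notation.} Groups and sets are finite, actions are on the right,
logarithms have base $2$, and $[k]=\{1,\ldots,k\}$. The setwise stabilizer in $G$
of a set $\Delta$ is $G_\Delta$, and $G^\Delta$ is the group that $G_\Delta$
induces on $\Delta$. A simple group may be abelian unless we say otherwise.

\section{Preliminaries}\label{s:prel}

\subsection{Simple and almost simple groups}\label{ss:simple}

The following three results depend on the classification of finite simple groups.

\begin{thm}[\cite{St,AG}]\label{t:gen}
Every finite simple group is generated by two elements.
\end{thm}

In particular, if $T$ is simple then $T^\ell$ is generated by $2\ell$ elements,
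and so
\begin{equation}\label{e:aut}
|\Aut(T^\ell)|\leqs |T|^{2\ell^2}.
\end{equation}

\begin{thm}[{Mar\'oti \cite[Corollary 1.1]{Mar}}]\label{t:order}
A primitive group of degree $r$ that does not contain $A_r$ has order less than
$50r^{\sqrt r}$.
\end{thm}

\begin{thm}[\cite{LS,Ben}]\label{t:as}
There is an absolute constant $c_0$ such that $b(H)\leqs c_0\log|H|/\log|\Gamma|$
for every almost simple primitive group $H\leqs\Sym(\Gamma)$.
\end{thm}

The thesis \cite{Ben} is unpublished. A published proof of Theorem \ref{t:as},
which does not involve the other types of primitive group, is given in Sections
2, 3 and the first part of Section 4 of \cite{HLM}.

\subsection{Minimal normal subgroups}\label{ss:min}

Let $N=T_1\times\cdots\times T_k$, where the $T_i$ are nonabelian simple groups.
For $I\subseteq[k]$, a \emph{diagonal subgroup on $I$} is a subgroup of
$\prod_{i\in I}T_i$ that projects isomorphically onto each $T_i$ with $i\in I$.
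Scott's lemma \cite[p.328]{Scott} states that a subgroup of $N$ which projects
onto every $T_i$ is a direct product of diagonal subgroups on the parts of some
partition of $[k]$.

We need only the elementary first step in the proof of the O'Nan-Scott theorem
(see \cite{LPS}), and we include the standard argument.

\begin{lem}\label{l:tri}
Let $G\leqs\Sym(\Omega)$ be primitive, let $N=T_1\times\cdots\times T_k\cong T^k$
be a nonabelian minimal normal subgroup of $G$, and let $\a\in\Omega$. Then one of
the following holds:
\begin{itemize}\addtolength{\itemsep}{0.3\baselineskip}
\item[{\rm (i)}] $N_\a=1$;
\item[{\rm (ii)}] $N_\a$ is a direct product of diagonal subgroups on the parts of
a partition of $[k]$, and every part has size at least $2$;
\item[{\rm (iii)}] $N$ acts on $\Omega$ as $T^k$ acts coordinatewise on
$\Gamma^k$, where $T$ is the socle of an almost simple primitive group
$H\leqs\Sym(\Gamma)$.
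\end{itemize}
\end{lem}

\begin{proof}
As $N$ is transitive, $G=NG_\a$, so $G_\a$ permutes the $T_i$ transitively. As
$G_\a$ is maximal in $G$, the only $G_\a$-invariant subgroups of $N$ containing
$N_\a$ are $N_\a$ and $N$. One such subgroup is $R_1\times\cdots\times R_k$, where
$R_i$ is the projection of $N_\a$ to $T_i$. If it equals $N$, then Scott's lemma
gives (ii). There are no parts of size $1$, since a nontrivial normal subgroup of
the transitive group $N$ cannot fix $\a$.

We may therefore assume that $N_\a=R_1\times\cdots\times R_k$ and $1<R_1<T_1$.
Identify $T=T_1$ with its group of inner automorphisms, and let $E\leqs\Aut(T)$ be
the group induced by $N_{G_\a}(T_1)$. Then $R_1\trianglelefteq E$, so
$T\not\leqs E$. An $E$-invariant subgroup of $T$ containing $R_1$ has exactly one
$G_\a$-conjugate in each $T_i$, and the product of these conjugates is $N_\a$ or
$N$. Hence $R_1$ and $T$ are the only such subgroups. It follows that
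$E\cap T=R_1$, and that $E$ is a core-free maximal subgroup of $H=TE$. If we
identify each $T_i$ with $T$ by means of an element of $G_\a$, then
$N_\a=(R_1)^k$. So (iii) holds, with $\Gamma$ the set of cosets of $E$ in $H$.
\end{proof}

\subsection{Translating a base}\label{ss:comm}

The next observation is used in three places.

\begin{lem}\label{l:comm}
Let $G$ act on a set, let $N\trianglelefteq G$, and let $B$ be a subset whose
pointwise stabilizer in $N$ is trivial. If $x\in N$ and $g\in G$ fixes
$B\cup B^x$ pointwise, then $g$ commutes with $x$.
\end{lem}

\begin{proof}
Both $xgx^{-1}$ and $g^{-1}$ fix $B$ pointwise. Their product lies in $N$, so it
is trivial.
\end{proof}

\subsection{Distinguishing number}\label{ss:dn}

Let $P\leqs\Sym(X)$. A \emph{coloring} of $X$ is a map from $X$ to a set of
colors, and $P$ acts on the colorings in the natural way. A coloring is
\emph{distinguishing} if its stabilizer in $P$ is trivial, and the
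\emph{distinguishing number} $D(P)$ is the least number of colors in such a
coloring. If $\chi_1$ and $\chi_2$ use $q_1$ and $q_2$ colors, then the coloring
$(\chi_1,\chi_2)$ uses at most $q_1q_2$ colors, and its stabilizer is the
intersection of their stabilizers.

The following proof begins with a familiar counting argument (see \cite{CNS}).
The rest of it removes the need for a bound on the minimal degree.

\begin{lem}\label{l:small}
If $Q$ is a transitive group of degree $m$ and $(4\log|Q|)^3<m^2$, then
$D(Q)\leqs 8$.
\end{lem}

\begin{proof}
A permutation moving $s$ points has at most $m-s/2$ cycles, so it stabilizes a
uniformly random subset with probability at most $2^{-s/2}$. This is less than
$1/|Q|$ when $s>2\log|Q|$. Hence there is a subset $Y$ such that each element of
$Q_Y$ moves at most $2\log|Q|$ points. Let $S$ be the set of points moved by
$Q_Y$. Every point of $S$ is moved by at least half of the elements of $Q_Y$, so
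$|S|\leqs 4\log|Q|$.

For independent uniformly random $u,v\in Q$, the expected size of
$S\cap S^u\cap S^v$ is $|S|^3/m^2<1$. Choose $u$ and $v$ so that this intersection
is empty. An element stabilizing $Y$, $Y^u$ and $Y^v$ can only move points of
$S\cap S^u\cap S^v$, so it is trivial. These three subsets therefore define a
distinguishing coloring with at most $8$ colors.
\end{proof}

\section{Transitive groups}\label{s:dist}

In this section we prove the following form of \cite[Theorem 3.1]{BS}.

\begin{thm}\label{t:dist}
There is an absolute constant $C\geqs 1$ such that $D(P)\leqs C|P|^{3/k}$ for
every transitive group $P$ of degree $k$.
\end{thm}

The exponent $3/k$ can be lowered to $1/k$ (see \cite[Theorem 1.2]{DHM}), but this
is not needed for Theorem \ref{t:main}. The proof passes to the action on the
orbits of a minimal normal subgroup, so we first consider the group induced on one
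such orbit.

\subsection{The case of a single orbit}\label{ss:one}

\begin{prop}\label{p:one}
There is an absolute constant $m_0\geqs 8$ with the following property. Let $Q$ be
a permutation group of degree $m>m_0$ with a transitive normal subgroup
$M\cong T^\ell$, where $T$ is simple. If $M\neq A_m$, then $D(Q)\leqs 8$.
\end{prop}

\begin{proof}
Let $\a$ be a point. Since $M$ is transitive, $Q_\a$ acts faithfully on $M$ by
conjugation, so $|Q|\leqs m|T|^{2\ell^2}$ by \eqref{e:aut}. We will show that
\begin{equation}\label{e:two}
\ell\leqs 2\log m\quad\mbox{and}\quad |T|\leqs 50m^{\sqrt m}.
\end{equation}
Then $\log|Q|=O(\sqrt m\,(\log m)^3)$, and Lemma \ref{l:small} applies once $m$ is
large enough.

Write $M=T_1\times\cdots\times T_\ell$, numbering the factors so that
$T_1\cdots T_j$ is transitive with $j$ as small as possible. Set $K_0=M_\a$, and
for $1\leqs i\leqs j$ set
$$K_i=T_1\cdots T_iM_\a,\qquad m_i=|K_i:K_{i-1}|=|T_i:T_i\cap K_{i-1}|.$$
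Then $m=m_1\cdots m_j$. Each $m_i$ is at least $2$, as otherwise $T_i$ could be
omitted, so $j\leqs\log m$. The product of the other $\ell-j$ factors centralizes a
transitive group, so it is semiregular and $\ell-j\leqs\log m$. This gives the
first inequality in \eqref{e:two}.

Suppose $|T|>50m^{\sqrt m}$. Since $T$ embeds in $S_{m_i}$, every $m_i$ exceeds
$\sqrt m$. Thus $j=1$ and $T_1$ is transitive. It acts faithfully and primitively
on a system of $r\leqs m$ maximal blocks. From $r^{r-1}\geqs r!>50m^{\sqrt m}$ we
get $r\geqs 6$ and $r-1>\sqrt m$, and Theorem \ref{t:order} shows that $T_1$ acts
on the blocks as $A_r$. The stabilizer of a block is the simple group $A_{r-1}$,
and it is transitive on the $m/r<r-1$ points of that block. Hence $m/r=1$ and
$T_1=A_m$. As $A_m$ has trivial centralizer in $S_m$, we conclude that $M=A_m$, a
contradiction.
\end{proof}

\subsection{The general case}\label{ss:gen}

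Set $c_1=\max\{m_0,216\}$. In the next proof, the parameter $t$ is the linking
factor of \cite{BS}, and the use of $t$ orbits to spell out one word also comes
from there.

\begin{prop}\label{p:rigid}
Let $P\leqs\Sym(X)$ be transitive of degree $k\geqs 2$, and let $M$ be a minimal
normal subgroup of $P$. Then $X$ has a coloring $\chi$ with at most $c_1|M|^{3/k}$
colors such that, for every $M$-orbit $\Delta$, each element of $P_\Delta$ that
preserves $\chi$ fixes $\Delta$ pointwise.
\end{prop}

\begin{proof}
The $M$-orbits are permuted transitively by $P$, and we write $m$ for their common
size. For each orbit $\Delta$, the group $M^\Delta$ is a transitive normal
subgroup of $P^\Delta$, and it is a direct power of a simple group. If
$m\leqs m_0$ or $M^\Delta\neq A_m$, then $D(P^\Delta)\leqs m_0$, either trivially
or by Proposition \ref{p:one}. In this case we give each orbit a distinguishing
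coloring, using the same $m_0$ colors throughout.

Now assume that $m>m_0$ and $M^\Delta=A_m$. Then $M=T_1\times\cdots\times T_\ell$
with $T_i\cong A_m$, and exactly one factor acts nontrivially on any given orbit.
Since $P$ permutes the factors transitively, each acts nontrivially on the same
number $t$ of orbits, and $k=\ell tm$. Set $q=\lceil m^{1/t}\rceil$. As
$m!/2\geqs(m/3)^m$, we have
$$q\leqs 2m^{1/t}\leqs 6(m!/2)^{1/mt}=6|M|^{1/k}.$$

Since $m\neq 6$, the actions of $T_i$ on its $t$ nontrivial orbits are equivalent.
So these orbits can be arranged as the columns of an $m\times t$ array in which
$T_i$ permutes the rows. Write $m$ distinct words from $[q]^t$ along the rows.
Doing this for every $i$, we obtain a coloring $\psi\colon X\to[q]$ whose
stabilizer in $M$ is trivial.

Choose $x,y\in M$ whose $i$-th components generate $T_i$ for every $i$, and set
$\chi=(\psi,\psi^x,\psi^y)$. This uses at most $q^3\leqs 216|M|^{3/k}$ colors.
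Suppose $g\in P_\Delta$ preserves $\chi$. By Lemma \ref{l:comm}, applied to the
action on colorings with $B=\{\psi\}$, the element $g$ commutes with $x$ and $y$.
But $\langle x,y\rangle$ induces $A_m$ on $\Delta$, so $g$ acts trivially on
$\Delta$.
\end{proof}

The remaining step follows \cite[Lemma 2.3]{DHM}.

\begin{proof}[Proof of Theorem \ref{t:dist}]
We take $C=4c_1^2$ and use induction on $k$, the case $k=1$ being trivial. Let $M$
and $\chi$ be as in Proposition \ref{p:rigid}, and let $L$ be the stabilizer of
$\chi$ in $P$. The $M$-orbits form a system of blocks of size $m\geqs 2$. Let
$\bar P$ be the transitive group of degree $k/m$ induced on them, so
$|M||\bar P|\leqs|P|$. By induction,
$$q:=\lceil D(\bar P)^{1/m}\rceil\leqs 2C^{1/m}|\bar P|^{3/k}
\leqs 4c_1|\bar P|^{3/k}.$$
Since $q^m\geqs D(\bar P)$, we can assign a word $w(\Delta)\in[q]^m$ to each block
$\Delta$ so that $w$ is a distinguishing coloring for $\bar P$.

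Take one block from each $L$-orbit on blocks, number its points $1,\ldots,m$, and
use $L$ to transport the numbering to the other blocks. This is well defined
because an element of $L$ that stabilizes a block fixes it pointwise. Let $\varphi$
be the coloring that gives the $i$-th point of $\Delta$ the $i$-th letter of
$w(\Delta)$. If $g\in L$ preserves $\varphi$, then $w(\Delta^g)=w(\Delta)$ for all
$\Delta$. So $g$ stabilizes every block, and hence $g=1$. Thus $(\chi,\varphi)$ is
distinguishing for $P$, and
\[
D(P)\leqs c_1|M|^{3/k}\cdot 4c_1|\bar P|^{3/k}\leqs C|P|^{3/k}.\qedhere
\]
\end{proof}

\section{Pyber's conjecture}\label{s:pyber}

\subsection{Reduction to a minimal normal subgroup}\label{ss:red}

\begin{thm}\label{t:red}
There is an absolute constant $c_2$ such that if a permutation group $G$ has a
transitive nonabelian minimal normal subgroup $N$, then
$$\frac{b(G)}{\log|G|}\leqs c_2\,\frac{b(N)}{\log|N|}.$$
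\end{thm}

\begin{proof}
Identify $N$ with $T^k$, where $T=\langle u,v\rangle$ is nonabelian and simple.
Let $P\leqs S_k$ be the transitive group that $G$ induces on the $k$ factors, and
note that $|N||P|\leqs|G|$. Set $r=\lceil\log D(P)/\log|T|\rceil$, so that $P$ has
a distinguishing coloring $(f_1,\ldots,f_r)\colon[k]\to T^r$. Consider the
following $r+2$ elements of $N$:
$$x=(u,\ldots,u),\qquad y=(v,\ldots,v),\qquad
z_j=(f_j(1),\ldots,f_j(k))\quad(1\leqs j\leqs r).$$

Any $g\in G$ that commutes with all of them centralizes $N$. Indeed, conjugation by
$g$ permutes the factors by some $\pi\in P$, and it maps factor $i$ to factor
$i^\pi$ by some $\phi_i\in\Aut(T)$. Since $g$ commutes with $x$ and $y$, each
$\phi_i$ fixes $u$ and $v$, so $\phi_i=1$. Since $g$ commutes with every $z_j$, the
permutation $\pi$ then preserves $(f_1,\ldots,f_r)$, so $\pi=1$.

Let $B$ be a base for $N$ of size $b(N)$, and suppose $g\in G$ fixes
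$$B\cup B^x\cup B^y\cup B^{z_1}\cup\cdots\cup B^{z_r}$$
pointwise. By Lemma \ref{l:comm} and the previous paragraph, $g$ centralizes the
transitive group $N$. It also fixes a point, so $g=1$. Therefore
\begin{equation}\label{e:red}
b(G)\leqs(r+3)\,b(N).
\end{equation}
Finally, using Theorem \ref{t:dist} and $k\leqs\log|N|=k\log|T|$, we get
\begin{align*}
(r+3)\log|N|&\leqs 4\log|N|+k\log D(P)\\
&\leqs 4\log|N|+k\log C+3\log|P|\\
&\leqs(4+\log C)\log|G|.
\end{align*}
So we may take $c_2=4+\log C$.
\end{proof}

\begin{remk}
The device of storing a distinguishing coloring in the coordinates of a few tuples
comes from \cite[Lemma 3.8]{BS}, where the tuples are points of a product action.
For twisted wreath products we have $b(N)=1$, and \eqref{e:red} becomes an upper
bound of Fawcett \cite[Theorem 1.3]{Faw2}. Lemma \ref{l:comm} is what allows one
construction to work for every transitive action of $N$.
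\end{remk}

\subsection{Bases for a minimal normal subgroup}\label{ss:bn}

Set $c_3=\max\{3,2c_0\}$.

\begin{prop}\label{p:bn}
If $N$ is a nonabelian minimal normal subgroup of a primitive group of degree $n$,
then $b(N)\leqs c_3\log|N|/\log n$.
\end{prop}

\begin{proof}
We adopt the notation of Lemma \ref{l:tri}. Since $|N|\geqs n$, in cases (i) and
(ii) it is enough to show that $b(N)\leqs 3$. In case (i), $b(N)=1$.

In case (ii), let $I\subseteq[k]$ consist of one element from each part, and set
$K=\prod_{i\in I}T_i\trianglelefteq N$. The projection of $N_\a$ to $K$ is
injective, and $N_\a\cap K=1$ because no part is a singleton. Choose $x,y\in K$
whose $i$-th components generate $T_i$ for every $i\in I$. Suppose $g\in N$ fixes
$\a$, $\a^x$ and $\a^y$. By Lemma \ref{l:comm}, applied to $K\trianglelefteq N$
with $B=\{\a\}$, the element $g$ commutes with $x$ and $y$. Its projection to $K$
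is therefore trivial, and so $g=1$.

In case (iii), the points $(\gamma,\ldots,\gamma)$ form a base for $N$ as $\gamma$
runs through a base for $H$. Now $|H|\leqs|T|^2$ by \eqref{e:aut}, and
$n=|\Gamma|^k$, so Theorem \ref{t:as} gives
\[
b(N)\leqs b(H)\leqs 2c_0\frac{\log|T|}{\log|\Gamma|}
=2c_0\frac{\log|N|}{\log n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $N$ be a minimal normal subgroup of $G$. It is transitive because $G$ is
primitive, and nonabelian because $G$ is not affine. By Theorem \ref{t:red} and
Proposition \ref{p:bn},
\[
b(G)\leqs c_2\,\frac{b(N)}{\log|N|}\,\log|G|
\leqs c_2c_3\,\frac{\log|G|}{\log n}.\qedhere
\]
\end{proof}

\end{document}
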